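\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\proof{{\sc Proof. }}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\O{\mathbb{O}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\RP{\mathbb{R}{\rm P}}
\def\Rc{{\cal R}}
\def\Ac{{\cal A}}
\def\tr{\mathop{\rm tr}}
\def\Box{\square}

\title{Rectification of circles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Rectifiable bundles of circles were classified in dimensions 2, 3 and 4
by Khovanskii, Izadi and Timorin. We extend the classification up to dimension 9
and find all dimensions in which the circles must have a second common point.
In every sufficiently large dimension $n$, we prove that the circles tangent to
some subspace of logarithmic codimension have such a point, and we find the
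leading term of the dimension of the space of rectifiable bundles.}

\section*{Introduction}

We work in $S^n=\R^n\cup\{\infty\}$ with $n\ge2$, and count straight lines as
circles. A {\em bundle} is a family of circles through 0 with distinct tangents.
It is {\em complete} if every direction occurs, and {\em rectifiable} if some
germ of diffeomorphism straightens all its circles. A rectifiable bundle with
sufficiently many circles in general position is contained in a complete
rectifiable one \cite{T1}, so we state our results for complete bundles.

Call $n$ {\em rigid} if the circles of every complete rectifiable bundle in
$\R^n$ have a second common point. Khovanskii \cite{Kh} and Izadi \cite{Iz}
showed that 2 and 3 are rigid. Timorin \cite{T1} found that 4 is not, and
obtained all rectifiable bundles in $\R^4$ from quaternionic fractional
transformations. He asked for a description in higher dimensions, and for the
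dimension $d(n)$ of the space of complete rectifiable bundles. Later he
constructed examples from Clifford algebras \cite{T2} and reduced the problem to
one about quadratic maps between spheres \cite{T3}. We know of no earlier
classification of bundles for $n>4$. There is related work on harmonic quadratic
maps in low dimensions, such as \cite{WXZ} for maps $S^7\to S^7$.

A {\em normed pairing} of size $[r,s,n]$ is a bilinear map
$B:\R^r\times\R^s\to\R^n$ with $|B(x,y)|=|x||y|$. Let $r(n)$ be the largest
$r\le(n+1)/2$ for which there is a surjective normed pairing of size
$[r,n+1-r,n]$. We prove the following.
\begin{itemize}
\item The rigid dimensions are exactly $2,3,5,9$ and those $n\equiv1\pmod{16}$
that are not of the form $16j+1+256^jl$ with $j,l\ge1$ (Theorem \ref{rigid}).
\item For $n\le8$, all rectifiable bundles come from octonionic fractional
transformations or from quaternionic ones acting on $\H^2$ (Theorem \ref{oct}).
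\item For $n\ge2^{38}$, the circles tangent to some subspace of codimension at
most $r(n)-1\le2\log_2n+3$ have a second common point. The number $r(n)-1$ is
optimal (Theorem \ref{main}). In almost all dimensions, this gives an explicit
formula for the bundle outside a small direct summand (Theorem \ref{split}).
\item $d(n)=\left(\frac12-2^{-r(n)}\right)n^2+O(n^{3/2}\log^3n)$
(Theorem \ref{dim}).
\end{itemize}
These results do not amount to a list of all bundles in every dimension. What
remains open is stated at the end.

Section 1 attaches normed pairings to a bundle, following Timorin and Yiu.
Section 2 gives a normal form, valid for all $n$, and the list of rigid
dimensions. Section 3 treats $n\le8$. Section 4 contains two estimates, from
which the results on large $n$ are derived in Section 5. In Section 6 we apply
the results to maps that take {\em all} lines to circles, extending the
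4-dimensional theorem of \cite{T4}.

\section{Bundles of circles and normed pairings}

Let $\Rc_n$ be the set of homogeneous quadratic maps $\Gamma:\R^n\to\R^n$ such
that
$$(\Gamma(x),x)=0,\qquad|\Gamma(x)|^2=\mu(x)|x|^2$$
for some quadratic form $\mu$. We use the following results of
\cite[Sections 1, 2]{T1}.

\begin{thm}[Timorin]
\label{tim}
If a smooth germ $x+\Phi_2(x)+\cdots$ takes lines through $0$ to circles, then
$(\Phi_2,x)$ and $|\Phi_2|^2$ are divisible by $|x|^2$. Taking the component of
$\Phi_2$ orthogonal to $x$ identifies the set of complete rectifiable bundles with
$\Rc_n$. If $\Phi_2=|x|^2y+\ell(x)x$ with $y$ constant and $\ell$ linear, then the
circles have a second common point.
\end{thm}

Thus $d(n)$ is the dimension of the real algebraic set $\Rc_n$.

Let $W$ be a real vector space of dimension $n+1$. A {\em quadratic triple}
$(Y,a,b)$ consists of a homogeneous quadratic map $Y:W\to\R^n$ and quadratic forms
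$a,b$ such that $|Y|^2=ab$ and $a+b$ is positive definite. It defines a smooth map
$f=Y/a:\P(W)\to S^n$. M\"obius transformations act on triples: the inversion
exchanges $a$ and $b$, and the translation by $y$ gives
$(Y+ay,\,a,\,b+2(Y,y)+a|y|^2)$.

The next construction is Yiu's \cite{Y1}; see also \cite{Lam}. Given $p\in S^n$,
move it to $\infty$. Then $f^{-1}(p)=\P(E)$, where $E=\ker a$. We call $E=E_p$ the
{\em fiber} over $p$. Let $U$ be the $b$-orthogonal complement of $E$, and put
$|e|^2=b(e)$ on $E$ and $|u|^2=a(u)$ on $U$. Since $Y$ vanishes on $E$, we have
$Y(e+u)=B(e,u)+C(u)$ with $B$ bilinear. Sorting $|Y|^2=ab$ by degree in $e$ gives
\begin{equation}
\label{hid}
|B(e,u)|=|e||u|,\quad(B(e,u),C(u))=0,\quad|C(u)|^2=|u|^2b(u).
\end{equation}
We call $B$ the {\em hidden pairing} at $p$. In the coordinate $Y/b$, the
differential of $f$ at $[e]$ is $e'+u\mapsto B(e,u)/|e|^2$. Hence it has corank
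$\dim E-1$.

In particular, a point of $\P(W)$ is regular exactly when it is alone in its
fiber. If there is such a point, then $f$ has degree 1 modulo 2 and is onto. The
converse follows from Sard's theorem. A triple for which $f$ is onto will be
called a {\em model}.

If $f$ is not constant on a projective line, then the values of $(Y,a,b)$ on it
span a 3-dimensional space. Thus $f$ maps the line bijectively onto a circle, by
the Veronese map. So the lines through a regular point, whose image we place
at 0, give a complete rectifiable bundle. A circle of this bundle passes through
$p\ne0$ if and only if its line meets $\P(E_p)$. Therefore,
\begin{quote}
{\em the tangent lines at $0$ of the circles through $p$ fill a subspace of
dimension $\dim E_p$.}
\end{quote}
Every complete rectifiable bundle arises in this way \cite{T3}. Indeed, the model
$(tx+\Gamma,\ t^2+\mu,\ |x|^2)$ on $\R\oplus\R^n$ gives for $t=1$ the map
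\begin{equation}
\label{Phi}
\Phi(x)=\frac{x+\Gamma(x)}{1+\mu(x)}=x+\Gamma(x)+\cdots.
\end{equation}

\begin{lemma}
\label{onto}
All hidden pairings of a model are surjective.
\end{lemma}

\proof Let $|y|=1$. Choose vectors $e_i+u_i$ at which $a+b=1$ and
$Y/b=\varepsilon_iy$, where $\varepsilon_i\to+0$. Then $u_i\ne0$, $u_i\to0$ and
$|e_i|\to1$. We have
$$y=\frac Y{|Y|}=\frac{B(e_i,u_i)+C(u_i)}{|u_i|\sqrt b}.$$
Hence $y=B(e,u)$, where $(e,u)$ is a limit point of $(e_i,u_i/|u_i|)$. $\Box$

Conversely, a surjective normed pairing $B:E\times U\to\R^n$ of size $[k,s,n]$,
with $k+s=n+1$, defines the {\em Hopf model} $(B(e,u),|u|^2,|e|^2)$. Its fibers
over $\infty$ and 0 are $E$ and $U$. Any other fiber $E_y$ projects
isomorphically onto
\begin{equation}
\label{fib}
\{e\in E:\ y\in B(e,U)\}\cup\{0\}.
\end{equation}

{\sc Remark.} A normed pairing of size $[k,n+1-k,n]$ is surjective if and only if
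$\binom{n-1}{k-1}$ is odd. Indeed, this is the degree modulo 2 of the induced map
$\RP^{k-1}\times\RP^{n-k}\to\RP^{n-1}$, whose nonempty fibers are projective
spaces.

\section{Rigid dimensions}

By the Hurwitz--Radon theorem \cite{Sh}, a normed pairing of size $[k,m,m]$ exists
if and only if $\delta(k)$ divides $m$. Here $\delta(1),\dots,\delta(8)$ are
$1,2,4,4,8,8,8,8$, and $\delta(k+8)=16\delta(k)$. We will find such a pairing, with
$k\ge2$, in every model.

\begin{prop}
\label{nf}
Up to a M\"obius transformation, every model has the following form. There is a
normed pairing $E\times M\to T$, $(e,z)\mapsto ez$, of size $[k,m,m]$, where
$k\ge2$ and $m=n-k\ge0$. We have $W=E\oplus M\oplus\R$, $\R^n=T\oplus E$, and
$$Y(e,z,t)=\big(ez+tLz+P(z),\ te-D(z)\big),\qquad a=|z|^2+t^2.$$
Here $L$ is linear, $P$ and $D$ are quadratic, and
$$(D,e)=(Lz,ez),\quad(P,ez)=(P,Lz)=0,\quad|P|^2+|D|^2=|z|^2|Lz|^2.$$
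\end{prop}

\proof Let $\Sigma$ be the critical set of $f$, and let
$X_k=\{p:\dim E_p=k\}$. These sets are semialgebraic, and $f$ is a diffeomorphism
from $\P(W)\setminus\Sigma$ to $S^n\setminus f(\Sigma)$. Suppose that
$\dim\Sigma\le n-2$. Then $\dim f(\Sigma)\le n-3$, so the second space is simply
connected. But the first contains a generic projective line, which is not
contractible even in $\P(W)$. Hence $\dim\Sigma=n-1$. Since
$\dim f^{-1}(X_k)=\dim X_k+k-1$, some $X_k$ with $k\ge2$ contains a manifold $X$ of
dimension $m=n-k$.

Move a point $p\in X$ to infinity. Let $T\subset\R^n$ be the tangent space of $X$
at $p$ in the coordinate $Y/b$. The fibers over $X$ are the kernels of a smooth
family of quadratic forms of constant rank. So every nonzero $e\in E=E_p$ extends
to a local section over $X$. Differentiating it, we get $T\subset B(e,U)$.

As $\dim U=m+1$, the composition of $B(e,\cdot)$ with the projection to $T^\perp$
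has rank 1 for every $e\ne0$. Two operators of rank 1 with different kernels and
different images have a sum of rank 2. Thus our operators have a common image or
a common kernel. A common image would contradict Lemma \ref{onto}, because
$\dim T^\perp\ge2$. So they have a common kernel $M$, and $B(e,M)=T$.

Let $u_0\in U$ be a unit normal to $M$. Then $B(e,u_0)\perp B(e,M)$, so
$e\mapsto B(e,u_0)$ identifies $E$ with $T^\perp$. Thus
\begin{equation}
\label{sum}
B(e,z+tu_0)=(ez,\,te).
\end{equation}
Translations do not change $B$, regarded as a pairing on $E\times W/E$. We may
therefore assume that $f(u_0)=0$. Then $C(u_0)=0$, and $b|_U$ depends only on $z$.
Write $C=(P+tLz,\,-D+tL'z)$ and compare powers of $t$ in (\ref{hid}). This gives
$L'=0$, $b|_U=|Lz|^2$, and the stated relations. $\Box$

\begin{thm}
\label{rigid}
The following conditions are equivalent:
\begin{enumerate}
\item $n$ is rigid;
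\item $r(n)=1$;
\item there is no $k$ with $2\le k<n$ such that $\delta(k)$ divides $n-k$;
\item $n\in\{2,3,5,9\}$, or $n\equiv1\pmod{16}$ and $n\ne16j+1+256^jl$ for all
$j,l\ge1$.
\end{enumerate}
\end{thm}

\proof Rigidity means that every model has a fiber of dimension $n$. If
$r(n)\ge2$, then the corresponding Hopf model has no such fiber, by (\ref{fib}).
So 1 implies 2. If 3 fails, then (\ref{sum}) defines a surjective pairing of size
$[k,m+1,n]$ with $2\le k\le m$. So 2 implies 3. If 3 holds, then $k=n$ in
Proposition \ref{nf}, which gives 1.

It remains to compare 3 and 4. If $n\not\equiv1\pmod{16}$, then
$n\equiv k\pmod{\delta(k)}$ and $n\ge k$ for one of $k=2,3,5,9$. So 3 fails unless
$n$ is one of these four numbers, and for them it holds by inspection. If
$n\equiv1\pmod{16}$ and $k\ge2$, then $\delta(k)\mid n-k$ forces $k=16j+1$. Finally,
$\delta(16j+1)=256^j$. $\Box$

For instance, $17,33,49,\dots,257$ are rigid, and $273$ is not.

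\section{Octonionic fractional transformations}

Let $\O$ be the algebra of octonions. Since 9 is rigid, the next theorem completes
the classification for $n\le9$.

\begin{thm}
\label{oct}
Let $n\le8$. Up to a M\"obius transformation fixing $0$, the complete rectifiable
bundles in $\R^n$ are exactly the images of the bundle of lines under the maps
$$x\mapsto(1-A(x))^{-1}x,$$
where $A$ is linear over $\R$ and one of the following holds:
\begin{enumerate}
\item $\R^n$ is embedded in $\O$ by a linear isometry, $A:\R^n\to\O$, and
$A(x)x\in\R^n$ for all $x\in\R^n$;
\item $n=8$, $\R^8$ is identified with $\H^2$ by a linear isometry, and
$A:\R^8\to\H$.
\end{enumerate}
\end{thm}

Call a model {\em octonionic} if it equals
$(\bar\alpha\beta,|\alpha|^2,|\beta|^2)$ for some isometric embedding
$\R^n\subset\O$ and linear maps $\alpha,\beta:W\to\O$. Then
$f=\alpha^{-1}\beta$. This property is M\"obius invariant: a translation replaces
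$\beta$ by $\beta+\alpha y$, and the inversion exchanges $\alpha$ with $\beta$ and
conjugates the embedding. By Hurwitz's theorem, any normed pairing of size
$[8,8,8]$ can be used in place of $\bar\alpha\beta$. Call a model
{\em quaternionic} if it is given by the same formula with $\alpha:W\to\H$ and
$\beta:W\to\H^2=\R^8$.

\begin{prop}
\label{octm}
For $n\le8$, every model is octonionic or M\"obius equivalent to a quaternionic
one.
\end{prop}

\proof Apply Proposition \ref{nf}. Then $m$ is even. If $m=0$, then $Y=te$ is
octonionic.

{\em Let $m=2$ or $4$.} Identify $M$ and $T$ with $\C$ or $\H$, and $E$ with a
subspace of this algebra, so that $ez$ is the product. Put $l=Lz$. Then $D$ is the
projection of $l\bar z$ to $E$. Both $S=l\bar z-D$ and $P\bar z$ lie in $E^\perp$,
and $|S|=|P|$. We claim that $S=P=0$. This is clear for $m=2$, where $E^\perp=0$.

For $m=4$, embed $E^\perp$ isometrically in $\C$. The polynomial $|z|^2$ is
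irreducible over $\C$, and $|P\bar z|^2=|z|^2|S|^2$. Hence $P\bar z=|z|^2\lambda$ with
$\lambda:\R^4\to\C$ linear. Now $|S|^2=|z|^2|\lambda|^2$, so in the same way
$S=c|z|^2$ and $|\lambda|=|c||z|$. As $\lambda$ has a kernel, $c=0$.

Thus $Y=(ez+tl,\ \bar te-l\bar z)$. This formula defines a normed pairing of
$(z,t)\in\H^2$ with $(e,l)\in\H^2$, so the model is octonionic.

{\em Let $m=6$.} Then $k=2$. We can take $E=\C$,
$U=\C^3\oplus\R\subset\C^4=\R^8$ and $Y=eu+C(u)$. By (\ref{hid}),
$\sum C_i\bar u_i=0$, and $\sum C_i\bar C_i$ is divisible by $|u|^2$.

Let $\sigma$ be the Hodge star on $\Lambda^2\C^4$ composed with complex
conjugation. Its fixed space $\Lambda$ has real dimension 6. For
$\lambda\in\Lambda$, let $J_\lambda u$ be the contraction of $\lambda$ with $\bar u$.
For $u\ne0$, the map $\lambda\mapsto J_\lambda u$ is an isomorphism onto
$(\C u)^\perp$. With a suitably scaled norm on $\Lambda$, we have
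\begin{equation}
\label{J}
|J_\lambda u|=|\lambda||u|,\qquad(1+\sigma)(u\wedge J_\lambda u)=|u|^2\lambda.
\end{equation}
By $SU(4)$-invariance, it suffices to check all this when $u$ is the first basis
vector. In that case $\lambda=(1+\sigma)(u\wedge w)$ for a unique
$w\in(\C u)^\perp$, and $J_\lambda u=w$.

Let $\Ac$ be the ring of complex-valued polynomials on $U$ modulo $|u|^2$. It has
unique factorization by the Klein--Nagata theorem, since $|u|^2$ has rank at
least 5. Over $\Ac$, the vectors $u,C$ are annihilated by the covectors
$\bar u,\bar C$. Hence $\sigma(u\wedge C)$ is proportional to $u\wedge C$ over the
field of fractions. Write $u\wedge C=\varphi\,\Xi$, where $\varphi$ is the greatest
common divisor of the coordinates. (If $u\wedge C=0$, take $\varphi=1$, $\Xi=0$.)
Then $\sigma\Xi$ is a constant multiple of $\Xi$. After rescaling,
$\sigma\Xi=-\Xi$.

The elements $u_1,u_2,u_3$ form a regular sequence in $\Ac$. So the Koszul complex
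of multiplication by $u$ on the exterior algebra of $\Ac^4$ is exact in degrees 1
and 2. As $u\wedge\Xi=0$, we get $\Xi=u\wedge C_0$, and then
$C=\varphi C_0+\kappa u$ in $\Ac$. Lift these relations to homogeneous polynomials:
$$C=\varphi C_0+\kappa u+|u|^2y,\qquad(1+\sigma)(u\wedge C_0)=|u|^2\lambda.$$
Here $y$ is constant, and $\lambda$ is a $\Lambda$-valued polynomial, either zero or
of degree $1-\deg\varphi$. By (\ref{J}), $C_0-J_\lambda u$ lies in $\C u$ at every
point $u\ne0$, so it is a polynomial multiple of $u$. Translate by $-y$ and absorb
the multiples of $u$ in the coordinate $e$. We obtain
$$Y=eu+\varphi J_\lambda u,\qquad a=|u|^2.$$

If $\lambda=0$ or $\varphi$ is constant, we may take $\varphi$ to be a constant of
modulus 1. Then this formula is a normed pairing of
$(e,\lambda)\in\C\oplus\Lambda$ with $u\in\C^4$, and the model is octonionic.
Otherwise $\varphi$ is linear and $\lambda$ is constant, say of norm 1. Then
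$J_\lambda$ is orthogonal, skew-symmetric, and anticommutes with $i$. So
$e+\varphi J_\lambda$ is multiplication by a quaternion on $\C^4=\H^2$, and the
inversion makes the model quaternionic. $\Box$

{\sc Proof of Theorem \ref{oct}.} The listed maps come from models, so they give
rectifiable bundles. Conversely, let $f=\alpha^{-1}\beta$, and let $[v_0]$ be the
regular point that defines the bundle.

In the octonionic case we may assume that $f(v_0)=0$ and that $c=\alpha(v_0)$ has
norm 1. The Moufang identity $c(\bar\alpha\beta)c=(c\bar\alpha)(\beta c)$ lets us
change the embedding so that $\alpha(v_0)=1$. In the quaternionic case
$\alpha(v_0)\ne0$, since the fiber $\ker\alpha$ has dimension at least 5. We divide
$\alpha$ and $\beta$ on the left by $\alpha(v_0)$, and translate $f(v_0)$ to 0.

In both cases $\alpha(v_0)=1$ and $\beta(v_0)=0$. By regularity, $x=\beta$ is a
coordinate on an affine chart through $v_0$. On this chart $\alpha=1-A(x)$. The
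condition $\bar\alpha x\in\R^n$ means that $A(x)x\in\R^n$. $\Box$

\section{Two estimates}

The first estimate is a stable form of the Hurwitz--Radon divisibility. Its proof
adapts the fourth moment argument of Gowers and Hatami \cite{GH}.

\begin{lemma}
\label{stab}
Suppose that there is a normed pairing of size $[k,s,s+c]$, and let $h\ge1$ be an
integer with $2h<k$. Then $s$ is within $128h^2c$ of a multiple of $2^h$.
\end{lemma}

\proof The pairing gives operators $B_0,\dots,B_{2h}$ with
$B_i^*B_l+B_l^*B_i=2\delta_{il}$. For $i\ge1$ put $J_i=B_0^*B_i$ and
$R_i=(1-B_0B_0^*)B_i$. These operators have norm at most 1, the $J_i$ are
skew-symmetric, and
\begin{equation}
\label{def}
J_iJ_l+J_lJ_i+2\delta_{il}=R_i^*R_l+R_l^*R_i.
\end{equation}
The right-hand side has trace norm at most $2c$.

Take anticommuting unitary matrices $\gamma_1,\dots,\gamma_{2h}$ of size $2^h$ with
$\gamma_i^2=-1$. For $I\subset\{1,\dots,2h\}$, let $J_I$ and $\gamma_I$ be the
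ordered products. Then $\tr\gamma_I=0$ for $I\ne\emptyset$. Put
$$Z=4^{-h}\sum_IJ_I\otimes\gamma_I,\qquad Q=ZZ^*.$$
We have $0\le Q\le1$ and $2^h\tr Q=4^{-h}\sum_I\tr J_IJ_I^*\le s$.

Similarly, $2^h\tr Q^2$ is the average of
$\pm\tr J_{I_1}J_{I_2}^*J_{I_3}J_{I_4}^*$ over the quadruples in which every index
occurs an even number of times. The sign is the value of the same word in the
$\gamma_i$. Such a word is reduced to a scalar by at most
$\binom{8h}2+4h=32h^2$ applications of (\ref{def}). Each application gives an error
of at most $2c$ in the trace. Hence
$$s-64h^2c\le2^h\tr Q^2\le2^h\tr Q\le s.$$
If $\nu$ eigenvalues of $Q$ exceed $1/2$, then $|\tr Q-\nu|\le2\tr(Q-Q^2)$. Thus
$|s-2^h\nu|\le128h^2c$. $\Box$

The second estimate is topological. The use of $K$-theory for such problems goes
back to Adams \cite{Ad}; see \cite{Ca} for matrices of corank at most 1.

\begin{lemma}
\label{K}
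Let $A(v)$ be a real $N\times N$ matrix depending linearly on $v\in\R^d$, and let
$1\le c\le N$. If $\dim\ker A(v)<c$ for all $v\ne0$, then $d\le2c^2\log_2(2N)$.
\end{lemma}

\proof Let $\xi$ be the complexified tautological line bundle on $\RP^{d-1}$. Let
$L_1,\dots,L_N$ be the tautological line bundles on the manifold $F$ of complete
flags in $\C^N$. Recall \cite{Ad,At} that
$$K(\RP^{d-1})=\Z[\xi]/\big(\xi^2-1,\ 2^{\lfloor(d-1)/2\rfloor}(\xi-1)\big).$$
The ring $K(F)$ is generated by $x_i=L_i-1$, with the elementary symmetric
functions as relations. It is thus graded, and the monomials
$\prod x_i^{n_i}$ with $n_i\le N-i$ form a basis. The $K$-ring of
$\RP^{d-1}\times F$ is the tensor product of these rings.

The matrices $A(v)$ give a nowhere zero section of
${\rm Hom}(\xi\otimes(L_1\oplus\dots\oplus L_c),\C^N)$. Its Koszul complex is exact,
so $\prod_{i\le c}(1-\xi L_i)^N=0$. Substituting $\xi=-1$, we see that
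$\prod_{i\le c}(2+x_i)^N$ is divisible by $2^{\lceil d/2\rceil}$ in $K(F)$.

Expand this product in Schur polynomials $s_\lambda(x_1,\dots,x_c)$ by the dual
Cauchy identity. Those with $\lambda_1>N-c$ vanish in $K(F)$. Hence the component
of degree $c(N-c)$ is
$$2^{c^2}\Delta\cdot(x_1\cdots x_c)^{N-c},$$
where $\Delta$ counts the semistandard tableaux with $N-c$ rows, $c$ columns and
entries at most $N$. Clearly $1\le\Delta\le\binom Nc^c\le N^{c^2}$. Therefore
$2^{d/2}\le(2N)^{c^2}$. $\Box$

\section{Rectification in high dimensions}

\begin{thm}
\label{main}
Let $n\ge2^{38}$. Then $r(n)\le2\log_2n+4$. For every complete rectifiable bundle
in $\R^n$, there is a subspace of codimension at most $r(n)-1$ such that all the
circles tangent to it at $0$ have a second common point. For some bundle, no
subspace of smaller codimension has this property.
\end{thm}

\proof Put $h=\lfloor\log_2n\rfloor+2$. Then $2^h\ge2n+2$ and $n\ge2064h^5$. Call a
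fiber {\em large} if its dimension exceeds $2h$. We use two facts.
\begin{enumerate}
\item[(a)] If there is a normed pairing of size $[k,s,s+c]$ with $k>2h$ and
$s\le n$, then $s\le128h^2c$.
\item[(b)] In any model, a subspace of $W$ that meets the large fibers only at 0
has dimension at most $8h^3$.
\end{enumerate}
Fact (a) is Lemma \ref{stab}, since the multiple of $2^h$ nearest to $s$ is 0. For
(b), consider the quadratic map $(2Y,a-b):W\to\R^{n+1}$, which induces $f$ under
stereographic projection. Its differential at $v$ is linear in $v$ and has corank
$\dim E_{f(v)}-1$. So Lemma \ref{K} applies with $c=2h$.

We claim that $r(n)\le2h$. If not, take a surjective pairing
$B:E\times U\to\R^n$ of size $[k,s,n]$ with $k+s=n+1$ and $2h<k\le s$, where $k$ is
as small as possible. By Lemma \ref{onto}, every large fiber of its Hopf model has
dimension at least $k$. By (\ref{fib}), the large fibers are therefore $E$, $U$, and
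the $k$-dimensional fibers over the nonzero points of the subspace
$$V_0=\bigcap_{e\ne0}B(e,U).$$
Put $m=\dim V_0$. The union of the large fibers is a cone of dimension
$\max(s,k+m)$. A generic subspace of dimension $\min(k,s-m)$ meets it only at 0. By
(b), either $k\le8h^3$ or $s-m\le8h^3$.

In the first case, (a) applied to $B$ gives $s\le1024h^5$. In the second case,
note that $(e,y)\mapsto B(e,\cdot)^*y$ is a normed pairing $E\times V_0\to U$. Now
(a) gives $m\le1024h^5$. In both cases $n<2s\le2064h^5$, a contradiction. This
proves the claim.

Now take a model of any bundle. By (b) applied to $W$ itself, it has a large
fiber, of dimension $s>2h\ge r(n)$. The hidden pairing of this fiber is surjective.
The smaller of $s$ and $n+1-s$ is thus at most $r(n)$, so $n-s\le r(n)-1$. This
gives the required subspace.

Finally, the Hopf model of a surjective pairing of size $[r(n),n+1-r(n),n]$ has no
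fiber of dimension greater than $n+1-r(n)$. $\Box$

{\sc Example.} Some restriction on $n$ is needed. Cartan's map
$X\mapsto\sqrt6(X^2-\frac13\tr X^2)$ on traceless Hermitian $3\times3$ octonionic
matrices gives a model with $n=25$. Diagonalizing $X$, one sees that the
differential has corank 0 or 8. So the best codimension is 16, whereas
$r(25)\le13$.

Let $\Gamma\in\Rc_n$, where $n\ge2^{38}$. Send the point from Theorem \ref{main} to
infinity by a M\"obius transformation tangent to the identity at 0. The straight
lines of the bundle fill the subspace $K=\ker\mu$. So
$$\mu=\lambda_1^2+\dots+\lambda_q^2,\qquad q\le r(n)-1,$$
with independent linear forms $\lambda_i$. For $z\in K$ and $w\in K^\perp$ write
$$\Gamma(z+w)=\sum_i\lambda_i(w)(J_iz+R_iz)+\Gamma(w),$$
where $J_i:K\to K$ and $R_i:K\to K^\perp$. The terms quadratic in $z$ in the
equations of $\Rc_n$ say that the $J_i$ are skew-symmetric and satisfy (\ref{def}).

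For $j\le q$, let $K_j$ be the sum of the spaces $J_IR_i^*K^\perp$ with
$I\subset\{1,\dots,j\}$ and $i\le q$. Then $\dim K_j\le2^jq^2$. By (\ref{def}) and
induction on the length of a word, $K_j$ is invariant under $J_1,\dots,J_j$. So is
its orthogonal complement $M_j$ in $K$. All $R_i$ vanish on $M_j$. Therefore
$J_1,\dots,J_j$ are anticommuting orthogonal complex structures on $M_j$. The
compressions of the remaining $J_i$ to $M_j$ anticommute with them.

\begin{thm}
\label{split}
Let $n\ge2^{38}$ and $r=r(n)$. Up to a M\"obius transformation fixing $0$, the
complete rectifiable bundles in $\R^n$ are exactly the images of the bundle of
lines under the maps
$$(x,z)\mapsto\big(\Phi_0(x),\,(1-A(x))^{-1}z\big),\qquad
A(x)=\sum_{i=1}^q\lambda_i(x)J_i.$$
Here $\R^n=V\oplus M$ is an orthogonal splitting with $\dim V\le2^rr^2$, and
$q<r$. The map $\Phi_0$ is of the form (\ref{Phi}) on $V$, with
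$\mu=\sum\lambda_i^2$. The $J_i$ are anticommuting orthogonal complex structures
on $M$.

Moreover, the set of $n$ with $r(n)\ge R$ has upper density $O(R^32^{-R/2})$.
\end{thm}

Thus, outside a set of dimensions of density zero, $\dim V$ is less than any
prescribed function of $n$ that tends to infinity.

\proof Take $M=M_q$ and $V=M^\perp$. Then $\Gamma(x+z)=\Gamma(x)+A(x)z$ for
$x\in V$, $z\in M$. The terms linear in $z$ in $(\Gamma(x+z),x+z)=0$ show that
$\Gamma(V)\subset V$. Since $A^2=-\mu$, formula (\ref{Phi}) takes the stated form.
Conversely, any such data clearly define an element of $\Rc_n$.

If $r(n)=r\ge3$, then $n+1-r$ is within $32r^3$ of a multiple of
$2^{\lfloor(r-1)/2\rfloor}$, by Lemma \ref{stab}. There are
$O(r^3(1+2^{-r/2}N))$ such $n\le N$. It remains to sum over
$R\le r\le2\log_2N+4$. $\Box$

\begin{thm}
\label{dim}
The dimension of the space of complete rectifiable bundles of circles in $\R^n$ is
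$$d(n)=\left(\frac12-\frac1{2^{r(n)}}\right)n^2+O(n^{3/2}\log^3n).$$
\end{thm}

\proof We may assume that $n\ge2^{38}$. The M\"obius normalization accounts for at
most $n$ parameters, and $q=0$ means $\Gamma=0$. So let $q\ge1$, and put
$$j=\min\big(q,\lceil\tfrac12\log_2n\rceil\big),\qquad m=\dim M_j.$$
The operators $\pm J_I$ with $I\subset\{1,\dots,j\}$ give a representation on $M_j$
of a group of order $2^{j+1}$. Its character vanishes unless $I$ is empty or the
whole set. Let $\tau$ be the trace of $J_1\cdots J_j$ on $M_j$. By the character
formula for $\Lambda^2M_j$, the centralizer of the representation in $O(M_j)$ has
dimension
\begin{equation}
\label{cent}
2^{-j-1}(m^2+\tau^2)+O(n).
\end{equation}
Similarly, the operators on $M_j$ that anticommute with $J_1,\dots,J_j$ form a
space of dimension at most $2^{1-j}m^2$.

{\em Upper bound.} The map $\Gamma$ is determined by the following data.
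\begin{itemize}
\item The forms $\lambda_i$, the maps $\Gamma|_{K^\perp}$ and $R_i$, the subspace
$K_j$, and the restrictions of all $J_i$ to $K_j$. These take
$O(2^jq^3n)=O(n^{3/2}\log^3n)$ parameters.
\item The representation on $M_j$. It lies in one of finitely many
$O(M_j)$-orbits. By (\ref{cent}), each has dimension at most
$(\frac12-2^{-j-1})n^2+O(n)$.
\item The compressions of $J_{j+1},\dots,J_q$ to $M_j$. These take at most
$(q-j)2^{1-j}n^2=O(n^{3/2}\log n)$ parameters.
\end{itemize}
Since $j+1\le r(n)$, the upper bound follows.

{\em Lower bound.} The extremal bundle from Theorem \ref{main} has $q=r(n)-1$. We
estimate its stabilizer in $O(n)$. The stabilizer preserves $K^\perp$, and the
subgroup acting trivially on $K^\perp$ has codimension at most $q^2$. This subgroup
commutes with the $J_i$ and fixes every $R_i^*K^\perp$ pointwise. So it fixes $K_j$
pointwise, and its dimension is at most (\ref{cent}).

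If $j<q$, then (\ref{cent}) is $O(n^{3/2})$. If $j=q$, then Theorem \ref{split}
allows us to change the sign of $J_1$ on any irreducible summand of $M_q$. These
summands have dimension at most $2^q$, so we can arrange that
$|\tau|\le2^q=O(\sqrt n)$. Then (\ref{cent}) is at most $2^{-r(n)}n^2+O(n)$. In both
cases, the $O(n)$-orbit of $\Gamma$ has the required dimension. $\Box$

{\sc Example.} Let $n=2^l+k$, where $\delta(k)$ divides $2^l$. Then $r(n)\ge k$ by
(\ref{sum}), and $r(n)\le k$ by the parity criterion of Section 1. Hence the limit
points of the sequence $d(n)/n^2$ are exactly
$0,\frac14,\frac38,\frac7{16},\dots$ and $\frac12$. Taking $k$ maximal shows that the
bound $r(n)\le2\log_2n+4$ is sharp up to an additive constant.

\section{Maps that round all lines}

A germ of diffeomorphism is {\em classical} if, up to a projective transformation
of the source and a M\"obius transformation of the target, it is inverse to
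$x\mapsto x/(1+c|x|^2)$ for some real $c$. The following theorem was known for
$n\le4$ \cite{Kh,Iz,T4}.

\begin{thm}
Let $g$ be a smooth germ of diffeomorphism from $\R^n$ to $S^n$ that takes all line
segments to arcs of circles. Then $g$ is classical, or it is a germ of the map $f$
of a model. In particular, $g$ is classical if $n$ is rigid. If $n\le8$, then $g$ is
classical or M\"obius equivalent to an octonionic or quaternionic fraction
$\alpha^{-1}\beta$ with affine $\alpha,\beta$.
\end{thm}

\proof Assume that $g(0)=0$ and $d_0g=id$. Let $\Phi$ be the map (\ref{Phi}) of the
bundle at 0. Then $\psi=g^{-1}\circ\Phi$ preserves the lines through 0. By
Hadamard's lemma, $\psi(x)=x/\theta(x)$ with $\theta$ smooth and $\theta(0)=1$.
Below, subscripts denote directional derivatives at a point $x\ne0$ close to 0.

Let $\gamma$ be the $\psi$-preimage of an affinely parameterized line, with
$\gamma(0)=x$ and $\dot\gamma(0)=v$. The vectors $(\theta(\gamma),\gamma)$ stay in a
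2-plane. Differentiating twice, we find that
$$\ddot\gamma(0)=\frac{\theta_{vv}}{\theta-\theta_x}\,x+\ell(v)v$$
with $\ell$ linear. Apply Theorem \ref{tim} to $\Phi$ at $x$ and to $g$ at
$\psi(x)$. It shows that both $(\Phi_{vv},\Phi_v)$ and
$\theta_{vv}\cdot(\Phi_x,\Phi_v)$ are divisible by $|\Phi_v|^2$ as polynomials in
$v$. Hence $\theta_{vw}=\kappa\,(\Phi_v,\Phi_w)$ for a smooth function $\kappa$.

If $\kappa=0$ identically, then $\psi$ is projective, and $g$ comes from a model.
Suppose that $\kappa(x)\ne0$. The symmetry of the third derivatives of $\theta$
gives
\begin{equation}
\label{cod}
\kappa\big((\Phi_{vv},\Phi_w)-(\Phi_{vw},\Phi_v)\big)
=\kappa_w|\Phi_v|^2-\kappa_v(\Phi_v,\Phi_w).
\end{equation}
Polarizing $(\Phi_{vv},\Phi_v)=\ell_1(v)|\Phi_v|^2$ gives
$$(\Phi_{vv},\Phi_w)+2(\Phi_{vw},\Phi_v)
=\ell_1(w)|\Phi_v|^2+2\ell_1(v)(\Phi_v,\Phi_w).$$
Together these imply that $\Phi_{vv}=|\Phi_v|^2y+\ell_2(v)\Phi_v$ for some vector
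$y$ and linear form $\ell_2$. By Theorem \ref{tim}, the model of $\Phi$ has a fiber
of dimension $n$. So the circles through 0 have a second common point, as they
always do when $n$ is rigid.

Move this point to infinity and repeat the argument, now with $\Phi=id$. By
(\ref{cod}), $\kappa$ is constant. Thus $\theta$ is an affine function plus
$\kappa|x|^2/2$, and $g$ is classical. The statement for $n\le8$ follows from
Proposition \ref{octm}. $\Box$

{\sc Open questions.} We have no closed formula for $r(n)$ valid for all $n$.
Finding one is the case of Hurwitz's problem on sums of squares in which the size
is $[r,s,r+s-1]$ and $\binom{r+s-2}{r-1}$ is odd. We have not classified the
summands $\Phi_0$ in Theorem \ref{split}, and our bound on their dimension is
trivial when $2^{r(n)}r(n)^2\ge n$. For non-rigid $n$ with $10\le n<2^{38}$, we have
only the normal form of Proposition \ref{nf}. What is the exact value of $d(n)$,
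and from which dimension on does Theorem \ref{main} hold?

\end{document}
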